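\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\rA}{\mathrm A}
\newcommand{\rG}{\mathrm G}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\rM}{\mathrm M}
\newcommand{\rN}{\mathrm N}
\newcommand{\rT}{\mathrm T}
\newcommand{\rV}{\mathrm V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hC}{\widehat{\mathcal C}}
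\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\hM}{\widehat{\mathrm M}}
\newcommand{\bF}{\mathbf F}
\newcommand{\hF}{\widehat{\mathbf F}}
\newcommand{\fv}{\mathfrak v}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\JH}{\mathrm{JH}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Prin}{\mathrm{Prin}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Complete Abel--Jacobi invariants of tropical cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Chow groups of an arbitrary compact tropical variety, in every dimension and with integer coefficients, from a finite complex of local Minkowski weights. This extends the Abel--Jacobi map of Amini, Corey and Monin to a finite functorial sequence of invariants that detects rational equivalence, and it determines the kernel and the image of their map. No smoothness, projectivity or rationality is assumed. For singular varieties tropical homology does not suffice, and we replace it by a finitely generated theory which we call tangential homology.

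Under the weight-monodromy property, and whatever the singularities, we deduce that the Abel--Jacobi map is bijective for divisors and bijective on torsion for cycles of dimension $0$ and $1$. In particular, the tropical Roitman theorem holds. The statement on torsion fails in all the dimensions in between.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a smooth complex projective curve, the theorems of Abel and Jacobi identify the group of divisor classes of degree zero with the Jacobian. In higher dimension, the Abel--Jacobi map of Griffiths is in general neither surjective nor injective \cite{Gri,Mum}. By a theorem of Roitman \cite{Roi}, it is still bijective on torsion for zero-cycles. The conjectures of Bloch and Beilinson predict that it is one of finitely many invariants which together detect rational equivalence up to torsion.

Mikhalkin and Zharkov \cite{MZ} proved the theorems of Abel and Jacobi for tropical curves. Amini, Corey and Monin \cite{ACM} extended the construction to any compact tropical variety $X$, of any dimension $d$. Let $\rN\colon \rH_{p,q}(X,\Z)\to\rH_{p+1,q-1}(X,\R)$ be the monodromy operator on tropical homology, and let $\rA_p^\circ(X)$ be the homologically trivial part of the Chow group $\rA_p(X)$. Their main theorem \cite[Thm.~1.1]{ACM} provides a functorial homomorphism
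\[
\AJ\colon \rA_p^\circ(X)\to \JH_{p+1,p}(X)=\rH_{p+1,p}(X,\R)/\rL,
\qquad \rL=\rN\,\rH_{p,p+1}(X,\Z).
\]
The target is a compact torus when $X$ has the \emph{weight-monodromy property} (WMP), that is, when $\rN^{p-q}\colon\rH_{q,p}(X,\R)\to\rH_{p,q}(X,\R)$ is bijective for all $p\ge q$. This holds if $X$ is K\"ahler \cite[\S2.12]{ACM}. The theorem does not describe the kernel or the image of $\AJ$, and \cite[Question~7.4]{ACM} asks whether Roitman's theorem holds for zero-cycles on smooth K\"ahler varieties with rational monodromy.

The closest earlier results concern line bundles or smooth varieties. Jell, Rau and Shaw \cite{JRS} determined the classes of line bundles, and of divisors on tropical manifolds. Amini and Piquerez \cite{AP1} determined the rational classes of cycles on smooth projective varieties with a rational triangulation. Mu\~niz-Brea \cite{MB} showed that a tropical form of degree at least two on a compact integral affine manifold makes $\rA_0^\circ$ infinite-dimensional, so $\AJ$ alone cannot be a complete invariant.

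\medskip

We complete $\AJ$ to an isomorphism, in the generality in which it is defined. Let $\Lambda^k=\bigwedge^k_\Z\R$ be the exterior powers of the additive group $\R$. Thus $\Lambda^0=\Z$, $\Lambda^1=\R$, and $\Lambda^k$ is a $\Q$-vector space for $k\geq1$. In \S\ref{sec:complex} we attach to a suitable polyhedral structure on $X$ bounded complexes $\rM_{p,\bullet}$ of finitely generated free abelian groups, made of Minkowski weights on the local fans. We call
\[
\rT_{p,q}(X)=\rH_q(\rM_{p,\bullet})
\]
the \emph{tangential homology} of $X$. The edge lengths determine a differential, written out in \eqref{eq:differential}, on
\[
\hM_{p,\bullet}=\bigoplus_{k=0}^{d-p}\Lambda^k\otimes \rM_{p+k,\bullet}.
\]
The summands of index at least $k$ form a subcomplex $W^k$.

\begin{theorem}\label{thm:main}
Let $X$ be any compact tropical variety and let $p\ge0$.
\begin{enumerate}
\item There is an isomorphism
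\[
\widehat{\AJ}\colon \rA_p(X)\xrightarrow{\ \sim\ }\rH_p(\hM_{p,\bullet}).
\]
\item The induced filtration $W$ of $\rA_p(X)$ and the spectral sequence of $W$, whose first page is $E^1_{k,q}=\Lambda^k\otimes\rT_{p+k,q}(X)$, depend only on $X$. A morphism of compact tropical varieties induces a map of spectral sequences compatible with the pushforward on $\rA_p$. In particular, the pushforward preserves $W$.
\item There are natural maps $\rT_{p,q}(X)\to\rH_{p,q}(X,\Z)$. Through them, $\widehat{\AJ}$ modulo $W^1$ induces the cycle class map, and $\widehat{\AJ}$ modulo $W^2$ induces $\AJ$.
\end{enumerate}
\end{theorem}

We thus have \emph{higher Abel--Jacobi maps} $W^k\rA_p(X)\to E^\infty_{k,p}$ for $0\le k\le d-p$. Each is surjective, each is defined on the kernel of the preceding one, and a cycle is rationally equivalent to zero exactly when all of them vanish on it.

The kernel and the image of $\AJ$ can now be read off. Let $\Gamma\subset\R$ be a finite-dimensional $\Q$-subspace containing the lengths of the bounded edges, and write $\R=\Gamma\oplus\Gamma'$. Replacing $\R$ by $\Gamma$ in $\hM_{r,\bullet}$ gives a subcomplex of finite rank, whose homology we denote by $\rG_{r,q}$. Projection to the summand $k=0$ gives a map $\theta\colon\rG_{p+1,p}\to\rH_{p+1,p}(X,\Z)$.

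\begin{theorem}\label{thm:kernel}
We have $\rA_p(X)\cong\bigoplus_{j\ge0}\bigwedge^j\Gamma'\otimes\rG_{p+j,p}$, and
\[
\ker\AJ=K\oplus(\Gamma'\otimes\ker\theta)\oplus\bigoplus_{j\ge2}{\textstyle\bigwedge^j}\Gamma'\otimes\rG_{p+j,p},
\qquad
\im\AJ=I\oplus(\Gamma'\otimes\im\theta),
\]
where $K$ and $I$ are the kernel and the image of $\AJ$ on the finite-rank group $\rG_{p,p}\cap\rA_p^\circ(X)$. The map $\AJ$ is surjective if and only if $\theta\otimes\Q$ is. For $p=d-1$ it is always injective, and it is bijective if $X$ satisfies \textup{(WMP)}.
\end{theorem}

Next we consider torsion. Call a point $z\in X$ \emph{defective} if the local tropical homology $\rH_{a,b}(X,X\setminus z;\Z)$ is nonzero for some $b<a$. The defective points have codimension at least two, and a tropical manifold has none. They account for the difference between tangential and tropical homology, see Theorem~\ref{thm:comparison}.

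\begin{theorem}\label{thm:roitman}
Let $X$ be a compact tropical variety such that $\rN$ is injective on $\rH_{p,p+1}(X,\Q)$, as is the case under \textup{(WMP)}. Then
\[
\AJ\colon\rA_p^\circ(X)_\tors\to\JH_{p+1,p}(X)_\tors
\]
is an isomorphism if $p\in\{0,1,d-1\}$, or if the set of defective points has dimension at most one. If $X$ is a tropical homology manifold over $\Q$, it is surjective with finite kernel for every $p$.
\end{theorem}

The case $p=0$ answers \cite[Question~7.4]{ACM}, without smoothness or rationality. The hypotheses are sharp in the following sense.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item Let $2\le p\le d-2$ and $\ell\ge2$. There is a compact tropical variety of dimension $d$, with positive weights, rational monodromy and \textup{(WMP)}, such that the kernel of $\AJ$ on $\rA_p^\circ$ contains an element of order $\ell$. For $d=4$ its defective points form a set of dimension two.
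\item There is a compact tropical surface with positive weights such that $\rH_{1,0}(X,\R)=\rH_{2,0}(X,\R)=0$, while $\rA_0^\circ(X)$ is uncountable and has elements of every finite order.
\end{enumerate}
\end{theorem}

We outline the proof of Theorem~\ref{thm:main}. We enlarge the coefficients of tropical homology by $\Lambda^\bullet$, and let translation by a vector $w$ act on them by $\exp(w)$. The linear term of this action is the monodromy. We then keep the chains whose coefficients are tangent to their cells and whose boundary has the same property. The lowest homology of this complex is $\rA_p(X)$. After a moving lemma at infinity, all its terms but the last are soft sheaves, which makes the Chow group a hypercohomology group. Its stalks do not change under unimodular subdivision, which makes it computable on one polyhedral structure.

Several ingredients have known models. Imposing a condition on a chain and on its boundary comes from intersection homology \cite{GM}; Mikami \cite{Mik} uses it for tropical chains with a different condition. Our balancing criterion is an integral counterpart of Mihatsch's description of $\delta$-forms \cite{Mih}, and our complex plays the role of Rost's cycle complex \cite{Ros}. For homologically smooth fans, its stalks correspond rationally to the Deligne resolution of Amini and Piquerez \cite{AP2}. In codimension one, the monodromy already appears as a connecting homomorphism in \cite{JRS}.

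\section{Preliminaries on tropical varieties}

\subsection{Conventions}
We follow \cite[\S2 and \S3.2]{ACM}. Thus $\T=\R\cup\{\infty\}$, a tropical variety has charts $(a,\infty]^k\times V\subset\T^k\times\R^m$ with $V$ open in the support of a rational fan, and weights are integers of either sign. Transition maps and morphisms are \emph{integral affine}: the linear part is integral and the translation part is real. Let $D_1,\dots,D_r$ be the boundary divisors of $X$, and let $e_i$ be the primitive vector pointing towards $D_i$. As in \cite[\S2.7]{ACM}, the closure of a sedentarity stratum is again a tropical variety, so the branches of the boundary at a point lie on distinct divisors.

A \emph{polyhedron} in $X$ is a closed convex polyhedron $P$ in a stratum of a chart, with compact closure in that chart. It is \emph{rational} if its tangent space is; nothing is required of its vertices. In that case $N_P$ is its tangent lattice, and $\fv_P$ is the generator of $\bigwedge^{\dim P}N_P$ given by an orientation. The closure of $P$ meets another stratum either not at all or in the projection of $P$ \cite[\S3]{OR}. Such a projection of dimension $\dim P-1$ is a \emph{facet at infinity}. We abbreviate ``continuous and piecewise integral affine'' to PL.

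Cycles and rational functions are given by finitely many rational polyhedra, and cycles with the same weights on a common refinement are identified. The group $\Prin_p(X)$ is generated by the cycles $\varphi_*\dv(f)$, where $\varphi\colon Y\to X$ is a morphism from a compact tropical variety of dimension $p+1$ and $f$ is a rational function on $Y$. The group $\rA_p(X)$ consists of $p$-cycles modulo $\Prin_p(X)$.

We write $\bF_p$ for the integral multi-tangent cosheaf. Complexes are graded homologically, and $\HH_q$ denotes hypercohomology in degree $-q$. The variety $X$ is always compact.

\subsection{Tame functions and collars}\label{sec:collar}
A real-valued PL function is \emph{tame} if it is invariant under translation by $e_i$ near each $D_i$. Tame functions form a soft sheaf. Indeed, let $f$ be tame near a compact set $A$, and let $\chi\ge0$ be tame, positive on $A$, with compact support in the domain of $f$. For a large integer $n$, the function $\max(-n\chi,\min(f,n\chi))$ agrees with $f$ near $A$ and extends by zero.

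Near a boundary divisor $D$, transition maps have the form $(y,x)\mapsto(\psi(y),x+f(y))$, where $y\in D$, $x\in\T$ and $f$ is tame. So a neighborhood of $D$ is identified with a neighborhood of the section at infinity in a $\T$-bundle $\pi\colon\cL\to D$. By softness, $\cL$ has a tame section $x=t(y)$. After adding a constant, we may assume that $\{x>t-1\}$ lies in the neighborhood. We call $x-t(y)$ the \emph{height}, and denote it by $h_i$ when $D=D_i$. Near $D_j$, for $j\neq i$, it is invariant under $e_j$.

For $t_0$ large, put $B=X\setminus\bigcup_i\{h_i>t_0\}$ and $B_I=B\cap\bigcap_{i\in I}\{h_i=t_0\}$. Then $B$ is compact of sedentarity zero, and $X$ is obtained from $B$ by attaching the sets $B_I\times[0,\infty]^I$ in the directions $e_i$.

\subsection{Unimodular structures}\label{sec:unimodular}
We will twice use the following device. Let $G\subset\R$ be a nonzero finitely generated subgroup with basis $\gamma=(\gamma_1,\dots,\gamma_s)$, and define $j\colon\R^n\to\R^{n+s}$ by $j(z)=(z,\gamma)$. An integral affine function $f$ with $f(0)\in G$ equals $\tilde f\circ j$ for a unique integral linear form $\tilde f$, its \emph{homogenization}.

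\begin{proposition}\label{prop:structure}
The set $B$ is the support of a finite complex of rational polytopes, each a product of dilated unimodular simplices, in which the $B_I$ are subcomplexes.
\end{proposition}

\begin{proof}
Cover $B$ by finitely many small closed boxes in charts. For each box, extend its coordinates to tame functions on $X$, and choose a tame function whose zero set is the box. Together these functions embed $B$ in some $\R^n$. The sets $B$ and $B_I$ are finite unions of rational polytopes, each contained in a box, on which the embedding is affine. On each of them the inverse is a coordinate projection, so tangent lattices are preserved. It is therefore enough to subdivide a cube in $\R^n$ into polytopes of the required kind, compatibly with finitely many hyperplanes of rational slope.

Homogenize the equations of the hyperplanes and of the facets of the cube. Over a small rational cone in $\R^s$ containing $\gamma$ in its interior, they define a rational cone complex whose fiber over $\gamma$ is the subdivided cube. By \cite[Thm.~2.7]{ALT}, any map of rational cone complexes becomes semistable after one subdivides the base, passes to sublattices of finite index in it, pulls back, and subdivides the source. Semistable means that both complexes are unimodular and that every cone maps onto a cone, surjectively on lattices. These operations do not change the lattices tangent to the fibers. Every primitive ray generator now maps to a primitive ray generator, so the fiber of each cone over $\gamma$ is a product of dilated unimodular simplices.
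\end{proof}

We obtain a finite regular cell decomposition $\cP$ of $X$, which we call a \emph{unimodular structure}. Its cells are
\[
R=R_0\times[0,\infty]^J\times\{\infty\}^I,\qquad R_0\text{ a cell of }B_{I\sqcup J}.
\]
Near an interior point of $R$, it is the product of $\T^{I}$, the tangent space of $R$, and a unimodular fan $\Sigma_R$. We fix $\cP$, and for each $R$ a vertex $o_R$ of $R_0$. Every cell of sedentarity zero having $R$ as a face contains $R_0$.

\subsection{Resolution at infinity}
The closure of a cycle need not be a tropical variety along the boundary. This is repaired as follows.

\begin{lemma}\label{lem:resolution}
Let $Z$ be a cycle made of finitely many polyhedra in one stratum of a tropical variety $X'$, not necessarily compact, and let $f$ be a PL function on $Z$ with finitely many pieces. There are a compact, possibly disconnected, tropical variety $Y$ and a morphism $Y\to X'$ that identifies the part of sedentarity zero of $Y$ with $Z$, such that $f$ is a rational function on $Y$.
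\end{lemma}

\begin{proof}
Replace $X'$ by the closure of the stratum, and subdivide $Z$ so that $f$ is affine on its cells. The recession cones of the cells lie in the orthant spanned by the $e_i$. Choose a unimodular subdivision of this orthant in which they are unions of cones. In each chart, replace $\T^I$ by the tropical toric variety of the subdivision of $\R_{\ge0}^I$. These spaces glue, since transition maps fix the $e_i$. Let $Y$ be the closure of $Z$ in the result.

If the closure of a cell $P$ meets the stratum of a cone $\sigma$, then $\sigma$ lies in the recession cone of $P$. Each inequality defining $P$ is then either invariant under the span of $\sigma$ or automatically satisfied near this stratum. Hence $Y$ has product charts. The slope of $f$ towards a boundary divisor is locally constant because $f$ is continuous.
\end{proof}

\section{Tangential chains and rational equivalence}

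In this section we construct a complex of sheaves whose hypercohomology is $\rA_p(X)$.

\subsection{Coefficients}
Let $A$ be an affine space with tangent lattice $N$. We work in the exterior algebra $\bigwedge_\Z(\R\oplus N)=\Lambda^\bullet\otimes\bigwedge N$. A vector $w\in\R\otimes N$ is an even nilpotent element of it. Its positive powers lie in $\Q$-vector spaces, so $\exp(w)$ is defined. For $p\in\Z$, let $\hF_p(A)$ be the group of functions
\[
v\colon A\to\bigoplus_{k\ge0}\Lambda^k\otimes{\textstyle\bigwedge^{p+k}}N
\qquad\text{such that}\qquad v(z+w)=\exp(w)\,v(z).
\]
Evaluation at any point is bijective. An integral affine map $\varphi$ acts by $(\varphi_*v)(\varphi(z))=d\varphi(v(z))$.

Let $\Aff(A)$ be the group of integral affine functions. For $f\in\Aff(A)$, let $\iota_{df}$ be the odd derivation that vanishes on $\R$ and equals $df$ on $N$, and put
\[
(\iota_fv)(z)=\iota_{df}\,v(z)+f(z)\wedge v(z),\qquad f(z)\in\Lambda^1.
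\]
Since $\iota_{df}\exp(w)=-df(w)\wedge\exp(w)$, this maps $\hF_{p+1}(A)$ to $\hF_p(A)$. It is additive in $f$ and satisfies $\iota_f^2=0$ and $\varphi_*\iota_{f\circ\varphi}=\iota_f\varphi_*$. So $\iota_\alpha$ is defined for $\alpha\in\bigwedge\Aff(A)$. Choosing an origin shows that
\begin{equation}\label{eq:forms}
{\textstyle\bigwedge^n_\Z}\Aff(A)\to\hF_{\dim A-n}(A),\qquad\alpha\mapsto\iota_\alpha\fv_A,
\end{equation}
is an isomorphism. For a rational polyhedron $P$, the groups $\hF_p(P)$ and $\Aff(P)$ are those of its affine span.

\subsection{Chains}
An \emph{extended $(p,q)$-chain} is a finite sum of terms $[P,v]$, modulo subdivision, change of orientation and additivity in $v$. Here $P$ is an oriented polyhedron of dimension $q$ whose interior lies in an open cell $R$ of $\cP$. The coefficient $v$ belongs to $\hF_p$ of the ambient stratum of a chart, and its values on $P$ lie in $\Lambda^\bullet\otimes\bF_\bullet(R)$. The boundary of $[P,v]$ is the sum over the oriented facets, with $v$ projected in the case of a facet at infinity. A morphism sends $[P,v]$ to $[\varphi(P),\varphi_*v]$ if it is injective on $P$, and to zero otherwise. The identities $\partial^2=0$ and $\varphi_*\partial=\partial\varphi_*$ follow from those for semialgebraic chains, using the coordinates $x/(1+|x|)$.

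Germs of extended chains form a complex of soft sheaves $\hC_p=\hC_{p,\bullet}$, independent of $\cP$. Chains with coefficients in $\Lambda^{\ge k}$ form a subcomplex $W^k$, and
\[
W^k\hC_p/W^{k+1}\hC_p=\Lambda^k\otimes\cC_{p+k},
\]
where $\cC_p$ is the complex of polyhedral chains with coefficients in $\bF_p$. Filtering by the skeleta of $\cP$ gives $\HH_q(X,\cC_p)=\rH_{p,q}(X,\Z)$, and the stalks of $\cC_p$ compute local tropical homology.

A chain is \emph{tangential} if it is a sum of terms with $P$ rational and $v\in\hF_p(P)$. A tangential chain is \emph{balanced} if its boundary is tangential. Let
\[
\hT_p\subset\hC_p
\]
be the subcomplex of balanced chains, with the induced filtration. Define $\cT_p\subset\cC_p$ in the same way, with $v\in\bigwedge^pN_P$. Both are preserved by pushforward.

\begin{lemma}\label{lem:balancing}
Let $c=\sum_P[P,\iota_{\alpha_P}\fv_P]$, with $\alpha_P\in\bigwedge^n\Aff(P)$, be carried by a rational polyhedral complex in each stratum. Then $c$ is balanced if and only if, for each cell $Q$ of codimension one in these complexes,
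\begin{equation}\label{eq:balancing}
\sum_{P\supset Q}\alpha_P|_Q\otimes n_{P/Q}=0\quad\text{in}\quad{\textstyle\bigwedge^n}\Aff(Q)\otimes N/N_Q.
\end{equation}
Here $P$ runs over the cells in the stratum of $Q$, the lattice of this stratum in a chart is $N$, and $n_{P/Q}$ is the unit normal vector.
\end{lemma}

\begin{proof}
Facets at infinity always contribute tangential terms. Up to a common sign, the contribution of $P$ to $Q$ is $\iota_{\alpha_P}(n_{P/Q}\wedge\fv_Q)$. Modulo $\hF_p(Q)$, it equals $(-1)^nn_{P/Q}\wedge\iota_{\alpha_P|_Q}\fv_Q$. The product map $N/N_Q\otimes\bigwedge N_Q\to\bigwedge N/\bigwedge N_Q$ is split injective, and we conclude by \eqref{eq:forms}.
\end{proof}

We say that $c$ is \emph{balanced along $Q$} if \eqref{eq:balancing} holds. The lemma also holds for $\cT_p$, with linear forms in place of affine functions. It has two immediate consequences. First, $\hT_{p,p}$ is the sheaf of tropical $p$-cycles, and $\hT_{p,q}=0$ for $q<p$. Second, if $c$ is balanced and $f$ is PL on its support in each stratum, then the chain $\iota_fc$, formed cell by cell, is balanced. We identify a weighted complex with the chain $\sum\omega(P)[P,\fv_P]$.

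\subsection{A moving lemma}
Let $D$ be a boundary divisor with direction $e$. The \emph{cylinder} over a chain on $D$ is defined by $\pi^*[P,v]=[P\times\R,v\wedge e]$. This commutes with $\partial$, since $v\wedge e$ projects to zero at infinity. A chain is \emph{cylindrical along $D$} if it is a cylinder near each point of $D$, and \emph{cylindrical} if this holds for all $D$. (Compare the forms that are constant towards the boundary in \cite{BGK}.) We indicate the subcomplexes of cylindrical chains by a superscript $\cyl$.

\begin{proposition}\label{prop:moving}
Let $\cF$ be $W^k\hT_p$ or $\cT_p$. The inclusion $\cF^\cyl\subset\cF$ is a quasi-isomorphism, both on stalks and on global sections.
\end{proposition}

\begin{proof}
Fix $D$, and use the notation of \S\ref{sec:collar}. On $\cL\times_D\cL$ take local coordinates $(y,x,u)$, and let $\pi_1$ and $\pi_2$ be the projections to $(y,x)$ and $(y,u)$. The function
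\[
g=\max\bigl(0,\min(x,u)-t(y)\bigr)
\]
is independent of the coordinates, finite where $u$ is finite, and has compact support. For a $q$-chain $c$ of $\cF$, put
\begin{equation}\label{eq:homotopy}
\Theta c=(-1)^{p+q}\,\pi_{2*}\,\iota_g\,\pi_1^*c .
\end{equation}
This is a $(q+1)$-chain of $\cF$ supported in the collar of $D$.

The operator $\Theta$ preserves the property of being cylindrical along any other divisor, because $t$ is tame. It also preserves this property along $D$. Indeed, such a chain is locally over $D$ a sum of vertical half-cylinders and of a chain supported in some $\{x\le a\}$. The cells coming from the former are contracted by $\pi_2$. On the cells coming from the latter, $g$ is independent of $u$ for $u>a$.

We claim that $\partial\Theta c+\Theta\partial c-c$ is cylindrical along $D$. Write $\delta_f=\partial\iota_f-\iota_f\partial$. This operator is local, is additive in $f$, and vanishes where $f$ is a finite affine function. We have
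\[
\partial\Theta c+\Theta\partial c=(-1)^{p+q}\pi_{2*}\delta_g\pi_1^*c,
\qquad\text{and}\qquad g=\min(x,u)-\min(x,t)\ \text{ on }\{u>t\}.
\]
The chain $c'=\delta_{\min(x,t)}c$ is supported in $\{x\ge t\}$, and $\delta_{\min(x,t)}\pi_1^*c=\pi_1^*c'$ pushes forward to the cylinder $\pi^*\pi_*c'$.

The chain $\delta_{\min(x,u)}\pi_1^*c$ is supported on the image of $\supp c$ under the diagonal map $\Delta$. Consider a term $[P,v]$ of $c$, the cells of $c$ having disjoint interiors. If $x$ is finite on $P$, the coefficient on $\Delta(P)$ is
\[
(-1)^q\iota_{u-x}(v\wedge e)=(-1)^q\iota_{u-x}(\Delta_*v\wedge e)=(-1)^{p+q}\Delta_*v,
\]
where $e$ is the direction of $u$. If $P\subset D$, then $\Delta(P)$ is the facet $u=\infty$ of $P\times\R$. The coefficient is the projection of $(-1)^q\iota_u(v\wedge e)$, which is again $(-1)^{p+q}\Delta_*v$. This proves the claim.

Let $\cF^{(i)}$ consist of the chains that are cylindrical along $D_1,\dots,D_i$. The operator $\Theta$ for $D_i$ is a contracting homotopy of $\cF^{(i-1)}(X)/\cF^{(i)}(X)$. For a germ at a point of $D_i$, the same formulas apply in a chart, with $t$ a sufficiently large constant. So $\cF^{(i-1)}/\cF^{(i)}$ has acyclic stalks as well.
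\end{proof}

\subsection{Softness}
Cutting a chain destroys the balancing condition. Instead we decompose its coefficients, using a real version of the Schauder hats of \cite{Mun}.

\begin{lemma}\label{lem:decomposition}
Let $c$ be a finite cylindrical tangential extended $(p,p+n)$-chain in a chart, with $n\ge1$. After subdivision, $c$ is a finite sum of cylindrical chains $\iota_{f_1}\cdots\iota_{f_n}Z$ with arbitrarily small supports contained in $\supp c$. Here the $f_i\geq 0$ are tame, and $Z$ is a weighted complex which is balanced along every cell $Q$ such that $c$ is balanced along $Q$ and no $f_i$ vanishes identically on $Q$. In particular, each summand is balanced wherever $c$ is.
\end{lemma}

\begin{proof}
We work in $\T^k\times\R^m$. Choose $a$ such that $c$ is a cylinder in the direction $e_i$ on $\{x_i>a-1\}$ for every $i$, and let $\kappa$ replace each $x_i$ by $\min(x_i,a)$. Then $c$ is carried by cells $P+\R^I_{\ge0}$, where $P$ is a polytope in $\kappa(\supp c)$ on which $x_i=a$ for $i\in I$. Under \eqref{eq:forms}, the coefficient of such a cell is a sum of exterior products of functions $f\circ\kappa$ with $f$ integral affine.

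Homogenize, as in \S\ref{sec:unimodular}, these finitely many $f$, the functions $x_i-a$, and the inequalities defining the polytopes $P$. Choose a complete unimodular fan in $\R^{k+m+s}$ that refines the resulting hyperplane arrangement and whose cones have small angular diameter. For a ray $\rho$, let $x_\rho$ be the conewise linear function equal to $1$ on its primitive generator and to $0$ on the other rays. Put $f_\rho=x_\rho\circ j\circ\kappa$. The supports of these tame functions meet $\supp c$ in sets that are as small as we wish, if $a$ is large and the fan is fine. Subdivide the polytopes $P$ by the preimages of the cones under $j$.

Let $\tau$ be a cone whose relative interior meets the image of $j$. We claim that the functions $x_\rho\circ j$, for $\rho\subset\tau$, are linearly independent over $\Q$ on $j^{-1}(\tau)$. A rational linear form that vanishes on $\tau\cap\im j$ vanishes on the kernel of the projection from the span of $\tau$ to $\R^s$. On this span it is therefore the pullback of a rational form on $\R^s$ that vanishes at $\gamma$. Such a form is zero, which proves the claim.

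So on every cell the nonzero $f_\rho$ are linearly independent, and each $f\circ\kappa$ is an integral combination of them. We can thus write $c=\sum_\sigma\iota_{f_\sigma}Z_\sigma$, where $\sigma$ runs over the sets of $n$ rays, $f_\sigma$ is the exterior product of the corresponding $f_\rho$, and $Z_\sigma$ is carried by the cells on which $f_\sigma\ne0$. The nonzero $f_\sigma|_Q$ are linearly independent in $\bigwedge^n\Aff(Q)$. Hence \eqref{eq:balancing} holds for $c$ if and only if $Z_\sigma$ is balanced along $Q$ whenever $f_\sigma|_Q\neq0$.
\end{proof}

\begin{proposition}\label{prop:soft}
The sheaf $\hT^\cyl_{p,q}$ is soft for $q>p$.
\end{proposition}

\begin{proof}
Softness is a local property \cite[II.3.4]{God}, so consider a section near a compact subset $A$ of a chart. Cutting along a level set of a tame function gives a finite cylindrical tangential chain that agrees with it on an open set $U\supset A$. Apply Lemma~\ref{lem:decomposition} and keep the summands whose support meets $A$. If the supports are small enough, these lie in $U$ and are therefore balanced everywhere. Their sum is the required extension.
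\end{proof}

\subsection{Rational equivalence}
If $f$ is a rational function on a compact tropical variety $Y$ of dimension $p+1$, then
\begin{equation}\label{eq:div}
\partial\,\iota_f[Y]=\pm\dv(f).
\end{equation}
Indeed, the left side is a tangential $(p,p)$-chain, so it is determined by its $\Lambda^0$-component. That component is computed in the proof of \cite[Prop.~3.7]{ACM}. The next lemma is a variant of the graph construction of \cite{AR}.

\begin{lemma}\label{lem:principal}
Let $\psi\colon X'\to X$ be a morphism, with $X'$ not necessarily compact. Let $Z$ be a finite weighted complex of dimension $p+1$ in a stratum of $X'$. Let $f\ge0$ be a PL function on $Z$, affine on its cells, such that $Z$ is balanced where $f>0$. Then $\partial\psi_*\iota_fZ\in\Prin_p(X)$.
\end{lemma}

\begin{proof}
Work in the product of the stratum with $\R$, with last coordinate $u$ and last basis vector $e$. Let $Z_f$ and $Z_0$ be the lifts of $Z$ to the graphs of $f$ and of $0$. The complex $Z_f-Z_0$ can be unbalanced only along the graph $Q_f$ of $f$ over a $p$-cell $Q$. There its balancing sum is an integer multiple $m_Qe$ modulo $N_{Q_f}$. If $f|_Q\ne0$, this is because $Z$ is balanced along $Q$. If $f|_Q=0$, the projections of the contributions of $Z_f$ and $Z_0$ cancel. In both cases $m_Q$ is, up to a universal sign, the weight of $Q$ in $\partial\iota_fZ$.

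Add the half-cylinders $Q_f+\R_{\ge0}e$ with weights $-m_Q$. The resulting complex $Z'$ is balanced along the $Q_f$. It is balanced along the vertical walls because $\partial\iota_fZ$ is a cycle. Apply Lemma~\ref{lem:resolution} to $Z'$ and $u$ in $X'\times\T\mathbb P^1$. The chain $\iota_u[Y]$ pushes forward to $\iota_fZ$, and \eqref{eq:div} concludes the proof.
\end{proof}

\begin{theorem}\label{thm:hyper}
The natural map from $p$-cycles to $\HH_p(X,\hT_p)$ induces an isomorphism $\rA_p(X)\cong\HH_p(X,\hT_p)$.
\end{theorem}

\begin{proof}
We first show that $\Prin_p(X)=\partial\hT_{p,p+1}(X)$. One inclusion is \eqref{eq:div}. For the other, note that $\partial\Theta Z$ is principal for every $p$-cycle $Z$, by \eqref{eq:homotopy} and Lemma~\ref{lem:principal} applied stratum by stratum. Replacing $Z$ by $Z-\partial\Theta Z$ for $D_1,\dots,D_r$ in turn, we see that $Z$ is rationally equivalent to a cylindrical cycle. If $Z$ is a boundary, this cycle is the boundary of a cylindrical chain $c$, by Proposition~\ref{prop:moving}. By softness, $c$ is a finite sum of balanced cylindrical chains with compact support in charts. Lemmas~\ref{lem:decomposition} and~\ref{lem:principal} show that $\partial c$ is principal.

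It follows that $\rA_p(X)=\rH_p(\hT_p(X))=\rH_p(\hT_p^\cyl(X))$. The complex $\hT_p^\cyl$ vanishes in degrees below $p$ and is soft in degrees above $p$. The hypercohomology spectral sequence therefore identifies the last group with $\HH_p(X,\hT_p^\cyl)$, which equals $\HH_p(X,\hT_p)$ by Proposition~\ref{prop:moving}.
\end{proof}

\section{The complete Abel--Jacobi map}

\subsection{Balanced chains on fans}
Let $\Sigma$ be a rational fan, possibly with a lineality space. Denote by $\cC_{p}(\Sigma)$ its cellular Borel--Moore complex with coefficients in $\bF_p$, and by $\cT_{p}(\Sigma)$ the subcomplex of balanced chains. For a cone $\sigma$, let $\MW_q(\sigma)$ be the group of integer weights on the $q$-cones containing $\sigma$ that are balanced along the $(q-1)$-cones containing $\sigma$. These are the Minkowski weights of the star fan of $\sigma$.

Suppose that $\Sigma$ is unimodular, with no lineality. Let $x_\sigma$ be the exterior product of the conewise linear forms $x_\rho$, for the rays $\rho$ of $\sigma$. The nonzero $x_\rho$ form a basis of the integral linear forms on each cone, so Lemma~\ref{lem:balancing} gives
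\begin{equation}\label{eq:MW}
\cT_{p,p+n}(\Sigma)=\bigoplus_{\dim\sigma=n}\iota_{x_\sigma}\MW_{p+n}(\sigma).
\end{equation}

\begin{lemma}\label{lem:subdivision}
The inclusion $\cT_p(\Sigma)\subset\cT_p(\Sigma')$ is a quasi-isomorphism in the following cases.
\begin{enumerate}
\item $\Sigma=\R\times\Sigma_0$, and $\Sigma'$ is obtained by cutting $\R$ at the origin.
\item $\Sigma$ is unimodular, and $\Sigma'$ is its stellar subdivision at $e=a+b$, where $a$ and $b$ are the primitive generators of a two-dimensional cone.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases some cones are cut into two halves by a new cone, which we call a wall. It suffices to find, for each $c\in\cT_{p,q}(\Sigma')$, a balanced chain $c^+$ such that $c'=c-\partial c^+$ has no terms on walls. Indeed, suppose that $\partial c$ lies in $\cT_p(\Sigma)$. Then $\partial c'$ has no terms on walls either, so $c'$ has the same coefficient on both halves of each cone, and $c'\in\cT_p(\Sigma)$. Thus the quotient complex is acyclic.

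In case (1), let $c_0$ be the part of $c$ on $\{0\}\times\Sigma_0$. Projecting \eqref{eq:balancing} along $\R$ shows that $c_0$ is balanced. Take $c^+=\pm\R_{\ge0}\times c_0$, with the coefficients of $c_0$.

In case (2), the walls are the cones $\eta+\R_{\geq0}e$, with $\eta$ in the link of the given cone. By \eqref{eq:MW} for $\Sigma'$, we may assume that $c=\iota_{x_\sigma}Z$ with $Z\in\MW_q(\sigma)$, and that $\sigma$ contains neither $a$ nor $b$. Give both halves adjacent to each $q$-dimensional wall the weight of $Z$ on that wall. The resulting complex $Z^+$ is balanced along the walls. It is balanced along the other $q$-cones containing $\sigma$ and $e$, by the balancing condition for $Z$ read modulo $a$ and $b$. Hence
\[
c^+=\iota_{x_e}\iota_{x_\sigma}Z^+\quad\text{if }e\notin\sigma,\qquad
c^+=\iota_{x_a}\iota_{x_\sigma}Z^+\quad\text{if }e\in\sigma
\]
is a balanced chain. Let $\tau\supset\sigma$ be a wall of weight $m$. If $e\notin\sigma$, write $\iota_{x_\sigma}\fv_\tau=e\wedge v$, with $v$ a product of other ray generators up to sign. The two halves then contribute $m\,a\wedge v$ and $m\,b\wedge v$ to $\partial c^+$. If $e\in\sigma$, they contribute $m\,\iota_{x_\sigma}\fv_\tau$ and $0$. These formulas hold up to a common sign independent of $\tau$. So $\pm\partial c^+$ agrees with $c$ on all walls.
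\end{proof}

\subsection{The finite complex}\label{sec:complex}
Let $\cF$ be one of $\cC,\hC,\cT,\hT$. The cylindrical chains that are locally sums of terms $[P,v]$ with $P\in\cP$ form a subcomplex $\cF_p^{\cP}\subset\cF_p$. It is constant on each open cell $R$, with stalk denoted by $\cF_p(R)$. If $R$ lies on exactly $k$ boundary divisors and $\cF$ is $\cC$ or $\cT$, a splitting of the lattice gives
\begin{equation}\label{eq:stalk}
\cF_{p,q}(R)\cong\bigoplus_i{\textstyle\bigwedge^i}N_R\otimes\cF_{p-k-i,\;q-k-\dim R}(\Sigma_R).
\end{equation}
All the cells that occur in $\hT_p(R)$ contain $o_R$. Evaluation at $o_R$ therefore gives an isomorphism of complexes
\begin{equation}\label{eq:split}
\hT_p(R)\cong\bigoplus_{k}\Lambda^k\otimes\cT_{p+k}(R),
\end{equation}
since the $\Lambda^k$ are flat. The same holds for $\hC$.

\begin{proposition}\label{prop:cellular}
The inclusion $\cF_p^\cP\subset\cF_p$ is a quasi-isomorphism. For $\hC$ and $\hT$, it is a quasi-isomorphism on each $W^k$.
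\end{proposition}

\begin{proof}
For $\cC$, this is the cellular computation of local homology, together with the fact that the local tropical homology of $\T$ at $\infty$ is freely generated by its fundamental class. The case of $\hC$ follows by passing to graded pieces.

For $\cT$ and $\hT$, Proposition~\ref{prop:moving} reduces us to cylindrical germs. Removing the factor $\T^k$, we may assume that the point has sedentarity zero. Germs of chains are then conical, and evaluation at the point splits the filtration as in \eqref{eq:split}. So it suffices to treat $\cT$. Its stalk is the union of the complexes $\cT_p(\Sigma')$ over the rational subdivisions $\Sigma'$ of $\R^{\dim R}\times\Sigma_R$. Cutting the linear factors at the origin gives a unimodular fan. By \cite[\S2]{DP}, every rational subdivision of a unimodular fan is refined by a sequence of stellar subdivisions as in Lemma~\ref{lem:subdivision}(2). The lemma now gives the result.
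\end{proof}

Define
\[
\rM_{p,q}=\bigoplus_{R\in\cP}\cT_{p,\,q+\dim R}(R),\qquad
\hM_{p,q}=\bigoplus_k\Lambda^k\otimes\rM_{p+k,q}.
\]
By \eqref{eq:MW} and \eqref{eq:stalk}, $\rM_{p,q}$ is a finite direct sum of groups of Minkowski weights. It vanishes unless $0\le p,q\le d$. For $c$ in the summand of $R$, put
\begin{equation}\label{eq:differential}
\hat d\,c=(-1)^{\dim R}\,\partial c+\sum_{R'}\sgn(R',R)\,\exp(o_{R'}-o_R)\;c|_{R'} .
\end{equation}
Here $R'$ runs over the cells having $R$ as a facet, $\sgn(R',R)$ is the incidence number, and $c|_{R'}$ is the part of $c$ on the cells containing $R'$. The differential of $\rM_{p,\bullet}$ is given by the same formula without the exponential.

The hypercohomology of a complex of sheaves that are constant on the open cells of a finite regular cell complex is computed by cellular cochains, see \cite{Cur}. Under \eqref{eq:split}, the cellular cochain complex of $\hT_p^\cP$ is $\hM_{p,\bullet}$. Therefore
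\begin{equation}\label{eq:model}
\hM_{p,\bullet}\simeq R\Gamma(X,\hT_p)\ \text{ as filtered complexes},\qquad \rT_{p,q}(X)=\HH_q(X,\cT_p).
\end{equation}

\subsection{Functoriality}
The sheaves $\cT_{p,q}$ are not soft, so pushforward in hypercohomology needs an argument.

\begin{proposition}\label{prop:functorial}
A morphism $\varphi\colon X\to X'$ induces a morphism $R\Gamma(X,\hT_p)\to R\Gamma(X',\hT_p)$ in the filtered derived category. It is compatible with the pushforwards of cycles and of tropical homology classes.
\end{proposition}

\begin{proof}
The graph $X\to X'\times X$ is a closed embedding, so its direct image functor is exact, and pushforward of chains suffices for it. It remains to treat the projection $\pr\colon X'\times X\to X'$.

Consider chains on $X'\times X$ with coefficients pulled back from $X'$. Call such a chain admissible if it is cylindrical along the divisors coming from $X'$, and its terms $[P,v]$ have $P$ rational and $v\in\hF_p(\pr(P))$. Let $\cS$ be the complex of sheaves of admissible chains with admissible boundary. Projecting the coefficients gives a map $\hT_p^\cyl\to\cS$. Projecting the cells gives a map $\pr_*\cS\to\hT_p$ on $X'$.

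We claim that each $W^k\cS_q$ is soft on each fiber $\{y\}\times X$. After removing a factor $\T^I$, we may assume that $y$ has sedentarity zero. Let $c$ be a section near $\{y\}\times A$, with $A\subset X$ closed. Choose a tame function $h$ on $X$ which is $0$ on $A$ and at least $1$ outside a small neighborhood. Keep the part of $c$ in $\{h\le a\}$, for a generic $a\in(0,1)$. The new terms of the boundary lie on the cells $Q=P\cap\{h=a\}$, and we may assume that $h$ is affine on $P$. If $h|_P$ does not factor through $\pr$, then $\pr(Q)$ and $\pr(P)$ have the same affine span, so the new term is admissible. If it does, then $h$ takes at most one value on the part of the closure of $P$ over $y$, and the closure of $Q$ misses the fiber. This proves the claim.

By proper base change, $R\Gamma(X'\times X,\cS)=R\Gamma(X',\pr_*\cS)$, compatibly with $W$. With Proposition~\ref{prop:moving}, this gives the required morphism. On the class of a global cylindrical cycle it is the pushforward, and every class in $\rA_p(X'\times X)$ has such a representative. The same construction applies to $\cT_p$ and describes the graded pieces. Without the tangency conditions, it is the usual pushforward on $\hC_p$ and $\cC_p$.
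\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Theorem~\ref{thm:hyper} and \eqref{eq:model}. Part (2) follows from \eqref{eq:model} and Proposition~\ref{prop:functorial}.

The maps in (3) come from $\cT_p\subset\cC_p$, and the assertion on the cycle class is clear. Consider the exact sequence
\[
0\to\R\otimes\cC_{p+1}\to\hC_p/W^2\to\cC_p\to0 .
\]
Mark a point in each cell as in \cite[\S2.11]{ACM}. There the monodromy is defined on cellular chains by $\rN[P,v]=\sum_Q\sgn(P,Q)[Q,w_{P,Q}\wedge v]$, where $w_{P,Q}$ is the vector from the marked point of $Q$ to that of $P$, everything being projected to the stratum of $Q$. Lift a cellular chain $c$ to the extended chain $\hat c$ having the given coefficients as its values at the marked points. Moving from the marked point of $P$ to that of $Q$ multiplies a coefficient by $\exp(-w_{P,Q})$. Hence
\begin{equation}\label{eq:monodromy}
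\partial\hat c\equiv\widehat{\partial c}-\rN c\pmod{W^2}.
\end{equation}
So the connecting homomorphism is $-\rN$, and the kernel of $\HH_p(X,\hC_p/W^2)\to\rH_{p,p}(X,\Z)$ is $\JH_{p+1,p}(X)$.

Let $Z$ be a homologically trivial cycle. Up to rational equivalence, it is cylindrical. Taking $t_0$ large and including the cells of $Z\cap B$ in the proof of Proposition~\ref{prop:structure}, we may assume that it is cellular. Write $Z=\partial c$. Since $\fv_P$ is constant on $P$, we have $\widehat{\partial c}=Z$. By \eqref{eq:monodromy}, the class of $Z$ in $\HH_p(X,\hC_p/W^2)$ is that of $\rN c$, which is $\AJ(Z)$ by its definition in \cite[\S3.1]{ACM}.
\end{proof}

\section{Tangential homology and tropical homology}

By \eqref{eq:stalk}, a point of an open cell $R$ is defective if and only if $\rH_b(\cC_a(\Sigma_R))\ne0$ for some $b<a$. This cannot happen if $\dim\Sigma_R\le1$. It does not happen on a tropical manifold, where integral Poincar\'e duality \cite{JRS} concentrates the local homology in degree $b=d$. For the same reason, a tropical homology manifold over $\Q$, in the sense of \cite{AP2}, has no defective points for rational coefficients.

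\begin{theorem}\label{thm:comparison}
Let $s$ be the dimension of the set of defective points of $X$, with $s=-\infty$ if there are none.
\begin{enumerate}
\item The inclusion $\cT_p\subset\cC_p$ is a quasi-isomorphism if $p\le1$. For every $p$, it is a quasi-isomorphism on any open set without defective points.
\item The map $\rT_{p,q}(X)\to\rH_{p,q}(X,\Z)$ is bijective for $q\ge\min(d,p+s)$ and injective for $q=\min(d,p+s)-1$.
\end{enumerate}
The same statements hold with rational coefficients throughout.
\end{theorem}

Put $\cQ_p=\cC_p^\cP/\cT_p^\cP$. We use the same notation on a unimodular fan, with its own cones as cells.

\begin{lemma}\label{lem:costalk}
Let $\Sigma$ be a unimodular fan. If $p\le1$, then $\cQ_p$ is acyclic. For every $p$, the complex $R\Gamma_c(\Sigma,\cQ_p)$ has no homology in degrees $\ge p$.
\end{lemma}

\begin{proof}
We have $\cQ_0=0$. The complex $\cC_1(\Sigma)$ is generated by the terms $[\sigma,e_\rho]$, where $e_\rho$ is the primitive generator of a ray $\rho$ and $\sigma+\rho\in\Sigma$. If $\rho\not\subset\sigma$, then $\partial[\sigma+\rho,e_\rho]$ equals $\pm[\sigma,e_\rho]$ plus tangential terms. So every chain is tangential modulo boundaries, and a chain with tangential boundary is balanced modulo boundaries. Hence $\cC_1(\Sigma)/\cT_1(\Sigma)$ is acyclic. By \eqref{eq:stalk}, so are all the stalks of $\cQ_1$.

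Let $p\ge2$. By Lemma~\ref{lem:balancing}, the stalk of $\cT^\Sigma_{p,p+n}$ along a cone $\tau$ is the sum of the groups $\MW_{p+n}(\sigma+\tau)$, over the $n$-cones $\sigma$ with $\sigma+\tau\in\Sigma$. This is a decomposition of sheaves indexed by $\sigma$. The cohomology with compact support of a summand is computed by the cellular complex $\bigoplus_\tau\MW_{p+n}(\sigma+\tau)$. If $\sigma$ contains a ray $\rho$, pairing $\tau\not\supset\rho$ with $\tau+\rho$ exhibits this complex as the cone of an isomorphism. So only $n=0$ contributes, and $R\Gamma_c(\Sigma,\cT_p)$ is the complex
\[
\MW_p(0)\to\bigoplus_{\dim\tau=1}\MW_p(\tau)\to\bigoplus_{\dim\tau=2}\MW_p(\tau)\to\cdots
\]
in degrees $p,p-1,p-2,\dots$. It is exact in degrees $p$ and $p-1$. Indeed, weights on the stars of the rays that agree on the stars of the two-dimensional cones glue uniquely, and the result is balanced because every $(p-1)$-cone contains a ray. On the other hand, $R\Gamma_c(\Sigma,\cC_p)$ computes the tropical homology of a fan, which is concentrated in degree zero. The long exact sequence gives the result.
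\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The case $p\le1$ of (1) follows from Lemma~\ref{lem:costalk} and \eqref{eq:stalk}. For the rest of (1), it suffices to show that $\cQ_p$ is acyclic on a unimodular fan $\Sigma$ without defective points. By induction on the dimension and \eqref{eq:stalk}, it is acyclic away from the origin. Its stalk at the origin is then $R\Gamma_c(\Sigma,\cQ_p)$, which has no homology in degrees $\ge p$. In degrees $q<p$, its homology is that of $\cC_p(\Sigma)$, because $\cT_{p,q}=0$. This vanishes since the origin is not defective.

For (2), we must show that $\HH_q(X,\cQ_p)=0$ for $q\ge\min(d,p+s)$. Every $d$-chain is tangential, so the stalks of $\cQ_p$ have no homology in degrees $\ge d$. This settles the case $q\ge d$.

Next, $R\Gamma(X,\cQ_p)$ is an iterated extension of the local cohomology complexes along the open cells $R$. The complex for $R$ is computed by the sections with compact support on the transversal slice $(a,\infty]^k\times\Sigma_R$. Each factor $(a,\infty]$ contributes one copy of $\Z$ in bidegree $(0,0)$. By \eqref{eq:stalk}, the complex is
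\[
\bigoplus_i{\textstyle\bigwedge^i}N_R\otimes R\Gamma_c(\Sigma_R,\cQ_{p-i}),
\]
with degrees raised by $\dim R$. It is acyclic if $\dim R>s$, by (1). Otherwise it has no homology in degrees $\ge p+s$, by Lemma~\ref{lem:costalk}. All these arguments apply after tensoring with $\Q$.
\end{proof}

\section{Kernel, image and torsion}

The subcomplex $W^1\hM_{p,\bullet}$ consists of $\Q$-vector spaces. Let $\rV$ and $\rV'$ be its homology in degrees $p$ and $p-1$. Theorem~\ref{thm:main} gives an exact sequence
\begin{equation}\label{eq:les}
\rT_{p,p+1}(X)\xrightarrow{\ \delta\ }\rV\to\rA_p(X)\to\rT_{p,p}(X)\to\rV',
\end{equation}
in which the image of $\rV$ is $W^1\rA_p(X)\subset\rA_p^\circ(X)$. Let $\nu$ be the composition $\rV\to\R\otimes\rT_{p+1,p}(X)\to\rH_{p+1,p}(X,\R)$. By \eqref{eq:monodromy}, $\nu$ induces $\AJ$ on $W^1\rA_p(X)$, and $\nu\delta$ is the composition of $\rT_{p,p+1}(X)\to\rH_{p,p+1}(X,\Z)$ with $-\rN$.

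\subsection{Kernel and image}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The vectors $o_{R'}-o_R$ in \eqref{eq:differential} have coordinates in $\Gamma$. The decomposition $\Lambda^\bullet=\bigwedge\Gamma'\otimes\bigwedge\Gamma$ therefore gives a decomposition of complexes
\[
\hM_{p,\bullet}=\bigoplus_j{\textstyle\bigwedge^j}\Gamma'\otimes\hM^\Gamma_{p+j,\bullet},
\]
where $\hM^\Gamma$ is the subcomplex with coefficients in $\bigwedge\Gamma$. As $\bigwedge^j\Gamma'$ is flat, we obtain the formula for $\rA_p(X)$.

The cellular cochain complex of $\hC_p^\cP/W^2$ decomposes in the same way, with summands for $j=0$ and $j=1$ only. Accordingly,
\[
\JH_{p+1,p}(X)=\frac{\Gamma\otimes\rH_{p+1,p}(X,\Z)}{\rL}\ \oplus\ \bigl(\Gamma'\otimes\rH_{p+1,p}(X,\Z)\bigr),
\]
and $\AJ$ respects the index $j$. It is $\mathrm{id}\otimes\theta$ for $j=1$ and zero for $j\ge2$. This gives the kernel and the image. If $\AJ$ is surjective, so is $\theta\otimes\Q$. Conversely, the product of $a\in\Lambda^1$ with a class $\xi\in\rG_{p+1,p}$ is an element of $\rV$ whose image under $\nu$ is $a\,\theta(\xi)$. So $\AJ$ is surjective if $\theta\otimes\Q$ is.

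Finally, let $p=d-1$. By Theorem~\ref{thm:comparison}(2), we have $\rA^\circ_p(X)=W^1\rA_p(X)$ and $\rT_{p,p+1}(X)=\rH_{p,p+1}(X,\Z)$. Moreover $\rV=\R\otimes\rT_{d,d-1}(X)$, and $\nu$ is injective. Hence $\AJ$ is the inclusion of $\nu(\rV)/\rL$ in $\JH_{d,d-1}(X)$. Under (WMP), $\rL$ spans $\rH_{d,d-1}(X,\R)$, so the real subspace $\nu(\rV)$ is the whole space.
\end{proof}

\subsection{Torsion}
The following holds with no hypothesis on the compact variety $X$.

\begin{proposition}\label{prop:torsion}
The group $\rA_p(X)$ is the direct sum of a finitely generated group, finitely many copies of $\Q/\Z$, and a $\Q$-vector space. There is an exact sequence
\[
0\to(\im\delta)\otimes\Q/\Z\to\rA_p(X)_\tors\to\rT_{p,p}(X)_\tors\to0 .
\]
\end{proposition}

\begin{proof}
The group $W^1\rA_p(X)=\rV/\im\delta$ is divisible, hence a direct summand. Its torsion is $(\im\delta)\otimes\Q/\Z$, and $\im\delta$ is finitely generated and free. The quotient $\rA_p(X)/W^1$ is the kernel of $\rT_{p,p}(X)\to\rV'$. It is finitely generated and contains all the torsion of $\rT_{p,p}(X)$.
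\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roitman}]
Suppose that $p\in\{0,1,d-1\}$ or that $s\le1$. By Theorem~\ref{thm:comparison}, the map $\rT_{p,q}(X)\to\rH_{p,q}(X,\Z)$ is injective for $q=p$ and bijective for $q=p+1$. The first fact gives $\rA_p^\circ(X)=\rV/\im\delta$. The second gives $\nu(\im\delta)=\rL$. By the hypothesis on $\rN$, the kernel of $\nu\delta$ is torsion, so it is killed by $\delta$. Hence $\nu\colon\im\delta\to\rL$ is an isomorphism. On torsion, $\AJ$ is this isomorphism tensored with $\Q/\Z$.

If $X$ is a tropical homology manifold over $\Q$, all the maps $\rT_{p,q}(X)\to\rH_{p,q}(X,\Z)$ have finite kernel and cokernel. Then $W^1\rA_p(X)$ has finite index in $\rA_p^\circ(X)$, and $\nu$ embeds $\im\delta$ with finite index in $\rL$. So the torsion of $W^1\rA_p(X)$ already maps onto $\rL\otimes\Q/\Z$, with finite kernel, and the result follows.
\end{proof}

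\section{Examples and a question}

We prove the two parts of Theorem~\ref{thm:examples} in turn.

\subsection{Torsion in the intermediate dimensions}
Let $C$ be the tropical curve with two vertices joined by four edges of length one. Embed $C\times C$ in the square of the Jacobian of $C$. The tangent lattice $N_0$ of this torus is generated by the edge directions $a_1,\dots,a_4$ and $b_1,\dots,b_4$ of the two factors, subject to $\sum a_i=\sum b_j=0$. Define $\chi\colon N_0\to(\Z/\ell)^2$ by sending both $a_i$ and $b_i$ to $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$ for $i=1,2,3,4$ respectively. Replace $N_0$ by the finer lattice $N=\frac1\ell\ker\chi$.

The index $\omega_{ij}$ of $\Z a_i+\Z b_j$ in its saturation in $N$ is $\ell$ if $i,j\le2$ or $i,j\ge3$, and $1$ otherwise. The square $P_{ij}$ of $C\times C$ now has primitive bivector $\fv_{ij}=a_i\wedge b_j/\omega_{ij}$. With the weights $\omega_{ij}$ we obtain a tropical surface $S$. Put
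\[
X=S\times E,\qquad E=\R^{d-2}/\Z^{d-2}.
\]
Rational homology and monodromy do not see the change of lattice. So $X$ is a tropical homology manifold over $\Q$ with rational monodromy, and it satisfies (WMP) because a product of smooth curves does.

Let $U\subset S$ be the complement of the four vertices. There are no defective points in $U\times E$. Along an edge of $U$, the group $\bF_2$ is generated by four of the $\fv_{ij}$, subject to the single relation $\sum_j\omega_{ij}\fv_{ij}=0$ or $\sum_i\omega_{ij}\fv_{ij}=0$. Hence there is a morphism of cosheaves $\lambda\colon\bF_2\to\Z/\ell$ on $U$ that sends $\fv_{11}$ to $1$ and the other $\fv_{ij}$ to $0$. Let $z_{ij}$ be the center of $P_{ij}$, and put
\[
\tau=\sum_{i,j\le2}[z_{ij},\fv_{ij}]-\sum_{i,j\ge3}[z_{ij},\fv_{ij}]\in\rH_{2,0}(U,\Z).
\]
Adding the relations for $i=1,2$ and subtracting those for $j=3,4$ gives $\ell\tau=0$. In $\rH_{2,0}(S,\Z)$ we can move all the terms to a vertex. There $\tau$ vanishes, since $(a_1+a_2)\wedge(b_1+b_2)=(a_3+a_4)\wedge(b_3+b_4)$.

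As $2\le p\le d-2$, we can choose a coordinate subtorus $E'\subset E$ of dimension $p$ and a standard basis element $\eta$ of $\bigwedge^{p-2}\Z^{d-2}$. By Theorem~\ref{thm:comparison}(1), the class $\tau\times[E',\eta]\in\rH_{p,p}(U\times E,\Z)$ is a class with compact support for $\cT_p$. It defines an element $\xi\in\rT_{p,p}(X)$ that is killed by $\ell$ and maps to zero in $\rH_{p,p}(X,\Z)$.

We claim that $\xi$ has order $\ell$. Taking the coefficient of $\eta$ and applying $\lambda$ gives a morphism $\lambda'\colon\bF_p\to\Z/\ell$ on $U\times E$, hence a chain map $[P,v]\mapsto\lambda'(v)[P]$ to ordinary chains modulo $\ell$. This map kills a tangential term unless the image of $P$ in $S$ is two-dimensional, in which case no facet of $P$ lies over a vertex. So its restriction to $\cT_p$ extends to a chain map on all of $X$, sending the cells over the vertices to zero. The induced map $\rT_{p,p}(X)\to\rH_p(X,\Z/\ell)$ sends $\xi$ to the class of $\{z_{11}\}\times E'$, which has order $\ell$. This proves the claim.

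By Proposition~\ref{prop:torsion}, $\xi$ lifts to a torsion class $\alpha\in\rA_p^\circ(X)$. By the end of the proof of Theorem~\ref{thm:roitman}, there is a torsion class $\beta\in W^1\rA_p(X)$ with $\AJ(\beta)=\AJ(\alpha)$. Then $\alpha-\beta$ is a torsion element of $\ker\AJ$ that maps to $\xi$, so one of its multiples has order $\ell$. For $d=4$, the set of defective points has dimension at most two, and exactly two by Theorem~\ref{thm:roitman}. This proves Theorem~\ref{thm:examples}(1).

\subsection{Zero-cycles invisible to tropical homology}
Let $S_0=\R^2/\Z^2$, and let $S_1,S_2,S_3$ be copies of $\T\mathbb P^1\times\T\mathbb P^1$. Glue the four origins, using as a chart the union of the planes $l_i\otimes\R^2\subset\Z^2\otimes\R^2$, where
\[
l_0=(1,1),\quad l_1=(1,0),\quad l_2=(0,1),\quad l_3=(1,-1).
\]
Choose $a=(a_1,a_2)$ with $1,a_1,a_2$ linearly independent over $\Q$. Glue $a\in S_0$ to a finite nonzero point of $S_1$, using as a chart two complementary coordinate planes of $\R^4$. Let $X$ be the resulting surface, with all weights equal to one.

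Vectors and bivectors tangent to $S_1$, $S_2$ or $S_3$ vanish in $\rH_{1,0}(X,\R)$ and $\rH_{2,0}(X,\R)$. At the origin we have $l_0=l_1+l_2$, and the bivectors of the four planes satisfy $\fv_0=2\fv_1+2\fv_2-\fv_3$. Hence both groups are zero.

Define a homomorphism $\psi$ from zero-cycles to the uncountable group
\[
{\textstyle\bigwedge^2}(\R/\Q)\big/\Z\,(a_1\wedge a_2)
\]
by $\psi(z)=z_1\wedge z_2$ for $z\in S_0$, and $\psi(z)=0$ otherwise. It is surjective on cycles of degree zero. We show that it factors through $\rA_0(X)$.

For an extended $0$-chain $[z,v]$ on $S_0$, take the $\Lambda^2$-component of $\exp(-z)v(z)$ modulo $\Q\wedge\R$. This does not depend on the lift of $z$ to $\R^2$, it vanishes on boundaries, and it equals $-z_1\wedge z_2$ when $v(z)=1$. Now let $c\in\hT_{0,1}(X)$, and let $c_0$ be its part on $S_0$. Since $c_0$ is tangential of dimension one, the coefficient of $\partial c_0$ at a point $z$ has value $m_z+w_z\in\Z\oplus(\Lambda^1\otimes\Z^2)$ at $z$. The balancing of $c$ gives $w_z=0$ for $z\ne0$; at $z=a$ this uses that the two planes are complementary. Therefore $\sum_z m_z\,z_1\wedge z_2=0$ in $\bigwedge^2(\R/\Q)$. For $z\ne0,a$, the integer $m_z$ is the multiplicity of $z$ in $\partial c$. So $\psi(\partial c)=0$, and $\rA_0^\circ(X)$ is uncountable.

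Finally, write $\langle x,y\rangle\in\rA_0^\circ(X)$ for the class of $(x,y)\in S_0$ minus the origin. By the Abel--Jacobi theorem for a circle, $\langle x,y\rangle-\langle0,y\rangle$ is additive in $x$. All the points of $S_1\cup S_2\cup S_3$ are rationally equivalent, so $\langle a_1,a_2\rangle=0$. The relation $l_0=l_1+l_2$ gives a balanced tripod at the origin, with a horizontal leg in $S_0$ and the other legs in $S_1$ and $S_2$. Apply Lemma~\ref{lem:principal} to the function $\max(0,x-\operatorname{dist}(0,\cdot))$ on it. We get $\langle x,0\rangle=0$ for small $x>0$, hence for all $x$. In the same way, $\langle0,y\rangle=0$. Thus $\langle a_1/n,a_2\rangle$ is killed by $n$, and applying $\psi$ shows that its order is exactly $n$. This proves Theorem~\ref{thm:examples}(2). In particular, the hypothesis on $\rN$ in Theorem~\ref{thm:roitman} cannot be dropped.

\subsection{Effective rational equivalence}
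The varieties constructed in Lemma~\ref{lem:principal} carry weights of both signs, as the definition of rational equivalence in \cite{ACM} allows. Our method does not address the following.

\begin{question}
Suppose that $X$ is projective with positive weights. When is $\Prin_p(X)$ generated by the divisors of rational functions on varieties with positive weights?
\end{question}

\end{document}
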